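\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\LL}{\mathcal{L}_{\bxi}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\hlambda}{\widehat{\lambda}}
\newcommand{\homega}{\widehat{\omega}}
\renewcommand\phi{\varphi}
\renewcommand\theta{\vartheta}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of a transference principle]{A short proof of the transference principle of Nguyen, Po\"els and Roy}
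\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the transference principle of Nguyen, Po\"els and Roy for simultaneous rational approximation, with an explicit constant. It consists of one induction, which builds a small non-zero integer determinant one column at a time. It needs neither Schmidt's inequality on heights nor parametric geometry of numbers. The same idea yields Nguyen's product inequality in a few lines, as well as the inequality of Marnat and Moshchevitin for one linear form.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix an integer $n\ge 1$ and real numbers $\xi_0,\dots,\xi_n$ which are linearly independent over $\bQ$, and write $\bxi=(\xi_0,\dots,\xi_n)$. The seminorm
\[
  L_{\bxi}(\ux)=\max_{1\le k\le n}|\xi_0x_k-\xi_kx_0|,
  \qquad \ux=(x_0,\dots,x_n)\in\bR^{n+1},
\]
vanishes exactly on the line $\bR\bxi$. Approximation to $\bxi$ by the points of a set $S\subseteq\bZ^{n+1}$ is measured by
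\[
  \LL(X;S)=\min\{L_{\bxi}(\ux)\,;\ \ux\in S,\ 0<\norm{\ux}\le X\},
\]
where the norm is Euclidean and $\min\emptyset=\infty$. We omit $S$ from the notation when $S=\bZ^{n+1}$. The ordinary exponent $\lambda(\bxi)$, resp.\ the uniform exponent $\hlambda(\bxi)$, is the supremum of the numbers $\lambda$ such that $\LL(X)\le X^{-\lambda}$ for arbitrarily large $X$, resp.\ for all large $X$. Besides the classical bounds $1/n\le\hlambda(\bxi)\le\min\{1,\lambda(\bxi)\}$, these exponents obey the following sharp inequality.

\begin{theorem}[Marnat--Moshchevitin]
\label{thm:MM}
If $\lambda(\bxi)$ is finite, then
\[
  \hlambda(\bxi)+\frac{\hlambda(\bxi)^2}{\lambda(\bxi)}+\dots
  +\frac{\hlambda(\bxi)^n}{\lambda(\bxi)^{n-1}}\le 1.
\]
\end{theorem}

This is due to Jarn\'ik \cite{Jarnik} for $n=2$ and to Moshchevitin \cite{Mo} for $n=3$. Schmidt and Summerer \cite{SS} conjectured the general case. Marnat and Moshchevitin \cite{MM} proved it by applying Schmidt's inequality on heights of subspaces to patterns of best approximations, and Rivard-Cooke \cite{RC} proved it again through parametric geometry of numbers. Short arguments are known for parts of the problem. That of Schleischitz \cite{Schl} requires a hypothesis on the best approximations. That of German and Moshchevitin \cite{GM} gives, for each $\bxi$, the weaker of Theorem~\ref{thm:MM} and its dual.

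The simplest complete proof that we know of is by Nguyen, Po\"els and Roy \cite{NPR}. They derive Theorem~\ref{thm:MM} from a transference principle \cite[Theorem~1.3]{NPR}, which allows any set $S$ and general functions in place of powers of $X$. Our purpose is to give a simpler proof of that principle, in the slightly stronger form below. Monotonicity is meant in the weak sense unless stated otherwise.

\begin{theorem}[Nguyen--Po\"els--Roy]
\label{thm:main}
Let $S\subseteq\bZ^{n+1}$, let $I\subseteq(0,\infty)$ be an unbounded interval, let $A\in I$, and let $\phi,\psi,\theta\colon I\to(0,\infty)$ be continuous. Assume that
\begin{enumerate}[label=\rm(\roman*)]
\item $\psi(X)\le\LL(X;S)\le\phi(X)$ whenever $X\ge A$;
\item $\phi$ and $\psi$ decrease strictly to $0$, and $\theta$ increases to $\infty$;
\item the iterates $\theta^k$ with $1\le k\le n-1$ send $[A,\infty)$ into $I$;
\item $\phi=\psi\circ\theta$ on $[A,\infty)$;
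\item for $0\le k\le n-1$, the function
\[
  \Phi_k(X)=X\phi(X)\phi(\theta(X))\cdots\phi(\theta^k(X))
\]
is monotonic on $[A,\infty)$.
\end{enumerate}
Then $\Phi_0,\dots,\Phi_{n-2}$ are increasing and unbounded, and for all large $X$ we have
\begin{equation}
\label{eq:main}
  \Phi_{n-1}(X)\ge\Big(\frac{|\xi_0|}{2\sqrt n}\Big)^n.
\end{equation}
\end{theorem}

In \cite{NPR}, the function $\Phi_0$ is assumed to be increasing, and the lower bound is an unspecified constant $c(\bxi)>0$. That bound is written there as $\Phi_{n-1}\ge c$ and is proved, as here, for all large $X$. The remark ending Section~\ref{sec:proof} shows that it has to be read in this way.

To recover Theorem~\ref{thm:MM}, choose $0<\alpha<\hlambda(\bxi)$ and $\beta>\lambda(\bxi)$. The hypotheses hold with $S=\bZ^{n+1}$, $I=(0,\infty)$, a large $A$, and $(\phi,\psi,\theta)(X)=(X^{-\alpha},X^{-\beta},X^{\alpha/\beta})$. Then $\Phi_{n-1}$ is a power of $X$, and \eqref{eq:main} forces its exponent $1-\alpha-\alpha^2/\beta-\dots-\alpha^n/\beta^{n-1}$ to be non-negative. It remains to let $\alpha\to\hlambda(\bxi)$ and $\beta\to\lambda(\bxi)$.

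The proof in \cite{NPR} rests on a product inequality from Nguyen's thesis \cite{Nguyen}. That inequality is obtained from two doubly indexed families of subspaces, by a descending induction which applies Schmidt's inequality $n(n-1)/2$ times. A second induction and a separate argument by contradiction then deal with the functions $\Phi_k$. Our starting point is that, when the sequence of minimal points leaves a subspace $V$, say $\ux_j\in V$ and $\ux_{j+1}\notin V$, the trivial bound
\begin{equation}
\label{eq:idea}
  \dist(\ux_{j+1},V)\le\dist(\ux_{j+1},\bR\ux_j)
\end{equation}
is already strong enough. It replaces the two families and all uses of Schmidt's inequality, and both conclusions of the theorem then come out of a single induction.

The other ingredients are not new. Minimal points and Lemma~\ref{lem:min} are classical; compare Davenport and Schmidt \cite{DS}. The attention paid to the indices where minimal points leave a subspace, and the estimates \eqref{eq:gaps} and \eqref{eq:step} below, come from \cite{Nguyen,NPR}. Changing a rational subspace by one dimension at a time while controlling a volume is also the scheme of Nesterenko's proof of his linear independence criterion \cite{Nes}.

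Section~\ref{sec:notation} introduces minimal points, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:appl}, which is not needed for that proof, gives two further uses of the method.

\section{Notation, volumes and minimal points}
\label{sec:notation}

Let $\uy_0,\dots,\uy_k$ be linearly independent points of $\bZ^{n+1}$ and let $V=\langle\uy_0,\dots,\uy_k\rangle_\bR$ be their span. The product $\uw=\uy_0\wedge\dots\wedge\uy_k$ is non-zero, has integer coordinates, and determines $V$. Its Euclidean norm $\norm{\uw}\ge1$ is the volume of the parallelepiped with edges $\uy_0,\dots,\uy_k$, so that
\begin{equation}
\label{eq:volume}
  \norm{\uw\wedge\uz}=\norm{\uw}\dist(\uz,V)\qquad(\uz\in\bR^{n+1}).
\end{equation}

Suppose that $\LL(X;S)$ tends to $0$ as $X\to\infty$. This step function is positive and can drop only at norms of integer points. So it drops at an unbounded sequence $X_0<X_1<\cdots$, and for each $i$ there is a \emph{minimal point} $\ux_i\in S$ with
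\begin{equation}
\label{eq:minimal}
  \norm{\ux_i}=X_i
  \et
  L_i:=L_{\bxi}(\ux_i)=\LL(X;S)\quad(X_i\le X<X_{i+1}).
\end{equation}
The numbers $L_i$ decrease strictly. From now on we put $C=2\sqrt n/|\xi_0|$.

\begin{lemma}
\label{lem:min}
\textup{(a)} A proper subspace $V$ of\/ $\bR^{n+1}$ spanned by integer points contains only finitely many of the $\ux_i$.

\textup{(b)} For each $i$, we have $\dist(\ux_{i+1},\bR\ux_i)\le CX_{i+1}L_i/X_i$.
\end{lemma}

\begin{proof}
(a) The coordinates of $\bxi$ satisfy no non-trivial rational linear relation, so $\bxi\notin V$ and $L_{\bxi}$ is a norm on $V$. Hence $V$ contains only finitely many integer points $\ux$ with $L_{\bxi}(\ux)\le L_0$.

(b) Every $\ux\in\bR^{n+1}$ satisfies
\[
  \dist(\ux,\bR\bxi)\le\norm{\ux-(x_0/\xi_0)\bxi}\le (C/2)L_{\bxi}(\ux).
\]
Thus $\ux_{i+1}$ lies within $(C/2)L_{i+1}$ of its orthogonal projection $\bp$ on $\bR\bxi$, and the sine of the angle between $\bR\bxi$ and $\bR\ux_i$ is at most $(C/2)L_i/X_i$. As $\norm{\bp}\le X_{i+1}$, the point $\bp$ lies within $(C/2)X_{i+1}L_i/X_i$ of $\bR\ux_i$. We conclude by adding the two distances, since $L_{i+1}\le X_{i+1}L_i/X_i$.
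\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

By (i) and (ii), the minimal points exist. After discarding finitely many of them, we may assume that $X_0\ge A$ and $\theta(X_0)\ge A$. Conditions (i) and (iv), together with \eqref{eq:minimal} and the continuity of $\phi$, give $\psi(X_j)\le L_j\le\phi(X_{j+1})=\psi(\theta(X_{j+1}))$. As $\psi$ decreases strictly, we get
\begin{equation}
\label{eq:gaps}
  L_j\le\phi(X_{j+1})\et A\le\theta(X_{j+1})\le X_j\qquad(j\ge0).
\end{equation}
Put $\Phi_{-1}(X)=X$. For $0\le k\le n-1$, the quotient $\Phi_{k-1}(X)/X$ is decreasing on $[A,\infty)$ by (ii) and (iii), so \eqref{eq:gaps} yields
\begin{equation}
\label{eq:step}
  \frac{\Phi_{k-1}(X_j)}{X_j}\,X_{j+1}L_j
  \le\frac{\Phi_{k-1}(\theta(X_{j+1}))}{\theta(X_{j+1})}\,X_{j+1}\phi(X_{j+1})
  =\Phi_k(X_{j+1}).
\end{equation}

We prove the following assertion for $k=0,\dots,n$, by induction on $k$.

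\begin{quote}
$(P_k)$ \emph{For infinitely many $i$, there are linearly independent integer points $\uy_0,\dots,\uy_k$ with $\uy_k=\ux_i$ and}
\[
  \norm{\uy_0\wedge\dots\wedge\uy_k}\le C^k\,\Phi_{k-1}(X_i).
\]
\end{quote}

Assertion $(P_0)$ holds because $\norm{\ux_i}=X_i$. Suppose that $(P_k)$ holds for some $k<n$. For each index $i$ that it provides, let $\uw_i$ be the exterior product of the corresponding points and let $V_i$ be their span. This is a proper subspace of $\bR^{n+1}$ containing $\ux_i$.

By Lemma~\ref{lem:min}(a), there are infinitely many distinct $V_i$, hence infinitely many distinct $\uw_i$. As the $\uw_i$ have integer coordinates, their norms are unbounded. So $\Phi_{k-1}$ is unbounded on $[A,\infty)$ and, being positive and monotonic, it is increasing.

Now fix one of these indices $i$, and let $j\ge i$ be the largest index with $\ux_j\in V_i$. Then $\ux_{j+1}\notin V_i$, and
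\begin{align*}
  0<\norm{\uw_i\wedge\ux_{j+1}}
  &\le\norm{\uw_i}\dist(\ux_{j+1},\bR\ux_j)
     &&\text{by \eqref{eq:volume} and \eqref{eq:idea},}\\
  &\le C^{k+1}\Phi_{k-1}(X_i)\,X_{j+1}L_j/X_j
     &&\text{by $(P_k)$ and Lemma~\ref{lem:min}(b),}\\
  &\le C^{k+1}\Phi_{k-1}(X_j)\,X_{j+1}L_j/X_j
     &&\text{as $\Phi_{k-1}$ is increasing,}\\
  &\le C^{k+1}\Phi_k(X_{j+1})
     &&\text{by \eqref{eq:step}.}
\end{align*}
Since $j\ge i$ is arbitrarily large, the choice $\uy_{k+1}=\ux_{j+1}$ proves $(P_{k+1})$.

Along the way we have shown that $\Phi_0,\dots,\Phi_{n-2}$ are increasing and unbounded. Finally, $(P_n)$ gives $1\le C^n\Phi_{n-1}(X_i)$ for infinitely many $i$. Every large $X$ lies between two such $X_i$, and $\Phi_{n-1}$ is monotonic, so \eqref{eq:main} follows. \qed

\begin{remark}
If $\Phi_{n-1}$ is decreasing, then \eqref{eq:main} holds on all of $[A,\infty)$. In general, no positive constant depending only on $\bxi$ works on that whole interval. Indeed, by Khintchine's theorem \cite[Chapter~III]{Schmidt}, almost every $\bxi$ satisfies $\liminf_{X\to\infty}X\LL(X)^n=0$, and also $\LL(X)\ge bX^{-2}$ for some $b>0$ and all $X\ge1$. Given $A\ge1$, put $a=2\LL(A)$ and
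\[
  (\phi,\psi,\theta)(X)=\big(aX^{-\alpha},\,bX^{-2},\,(bX^\alpha/a)^{1/2}\big)\qquad(X>0).
\]
For $X\ge A$ we have $\LL(X)\le a/2$ and $\LL(X)=O(X^{-1/n})$. So, for small $\alpha>0$, all the hypotheses hold and $\Phi_0$ is increasing. As $\alpha\to0$, the value $\Phi_{n-1}(A)$ tends to $2^nA\LL(A)^n$, which is arbitrarily small for suitable $A$.
\end{remark}

\section{Applications}
\label{sec:appl}

We did not need Nguyen's product inequality (\cite[\S2.3]{Nguyen}, \cite[Theorem~3.1]{NPR}). However, it also underlies the description of nearly extremal points in \cite[Theorem~1.4]{NPR}, so it is useful to note that it follows at once from \eqref{eq:idea}.

\begin{theorem}[Nguyen]
\label{thm:product}
In the setting of Section~\ref{sec:notation}, fix an index $i_0$. For $1\le t\le n-1$, let $i_t$ be the largest index for which $V_t=\langle\ux_{i_0},\ux_{i_0+1},\dots,\ux_{i_t}\rangle_\bR$ has dimension $t+1$. Then
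\[
  \prod_{t=1}^{n-1}X_{i_t}\le C^n\prod_{t=0}^{n-1}X_{i_t+1}L_{i_t}.
\]
\end{theorem}

\begin{proof}
The indices exist by Lemma~\ref{lem:min}(a). Put $V_0=\bR\ux_{i_0}$. We have $\ux_{i_t+1}\notin V_t$, by definition if $t\ge1$, and because $X_{i_0+1}>X_{i_0}$ and $L_{i_0+1}<L_{i_0}$ if $t=0$. So $\ux_{i_0}$ and the points $\ux_{i_s+1}$ with $0\le s<t$ form a basis of $V_t$. By \eqref{eq:volume}, \eqref{eq:idea} and Lemma~\ref{lem:min}(b),
\begin{align*}
  1&\le|\det(\ux_{i_0},\ux_{i_0+1},\ux_{i_1+1},\dots,\ux_{i_{n-1}+1})|\\
   &=X_{i_0}\prod_{t=0}^{n-1}\dist(\ux_{i_t+1},V_t)
   \le C^nX_{i_0}\prod_{t=0}^{n-1}\frac{X_{i_t+1}L_{i_t}}{X_{i_t}}.\qedhere
\end{align*}
\end{proof}

Define $\omega(\bxi)$ and $\homega(\bxi)$ like $\lambda(\bxi)$ and $\hlambda(\bxi)$, with $|\ux\cdot\bxi|$ in place of $L_{\bxi}(\ux)$. Dirichlet's theorem gives $\omega(\bxi)\ge\homega(\bxi)\ge n$. Running through the minimal points backwards, we obtain the dual inequality of \cite[Theorem~1]{MM}, which is not treated in \cite{NPR}.

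\begin{theorem}[Marnat--Moshchevitin]
\label{thm:dual}
If $\omega(\bxi)$ is finite, then
\[
  \homega(\bxi)\le\sum_{k=0}^{n-1}\Big(\frac{\omega(\bxi)}{\homega(\bxi)}\Big)^k.
\]
\end{theorem}

\begin{proof}
Otherwise we can choose $0<\alpha<\homega(\bxi)$ and $\beta>\omega(\bxi)$ so that, with $g=\beta/\alpha$, the numbers $e_k=1-\alpha^{-1}\sum_{0\le s<k}g^s$ lie in $(0,1]$ for $0\le k\le n$. Form minimal points $\ux_i\in\bZ^{n+1}$ as in Section~\ref{sec:notation}, now with $L_i=|\ux_i\cdot\bxi|$. After discarding finitely many, we have $X_i^{-\beta}\le L_i\le X_{i+1}^{-\alpha}$ for all $i$, whence
\begin{equation}
\label{eq:dual}
  X_{i+1}\le L_i^{-1/\alpha}\et L_{i+1}\ge L_i^{g}.
\end{equation}

Let $\iota$ be the contraction with $\bxi$, that is, the antiderivation of $\bigwedge\bR^{n+1}$ which sends a vector $\ux$ to $\ux\cdot\bxi$. Fix $m$. We claim that, for each $i\le m$, the space $\langle\ux_i,\dots,\ux_m\rangle_\bR$, say of dimension $k+1$, has a basis of integer points whose exterior product $\uw$ satisfies
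\[
  \norm{\iota(\uw)}\le2^kL_i^{e_k}.
\]
For $i=m$, take $\uw=\ux_m$. Suppose that $\uw$ and $k$ serve for the index $i+1$. If $\ux_i$ does not raise the dimension, they also serve for $i$, because $e_k>0$. Otherwise, adjoin $\ux_i$ to the basis and choose $t\in\bR$ so that $\uu=\ux_i-t\ux_{i+1}$ is orthogonal to $\bxi$. Then $\norm{\uu}\le2X_{i+1}L_i/L_{i+1}$ and $\iota(\uw\wedge\ux_i)=\iota(\uw\wedge\uu)=\iota(\uw)\wedge\uu$. By \eqref{eq:dual},
\[
  \norm{\iota(\uw\wedge\ux_i)}
  \le2^{k+1}L_{i+1}^{e_k-1}X_{i+1}L_i
  \le2^{k+1}L_i^{g(e_k-1)+1-1/\alpha}
  =2^{k+1}L_i^{e_{k+1}},
\]
which proves the claim.

The spaces $\langle\ux_i,\ux_{i+1},\dots\rangle_\bR$ decrease with $i$, so they equal a fixed space $W$ for all large $i$. The orthogonal projection $\bxi'$ of $\bxi$ on $W$ is non-zero, since $L_i\ne0$. Put $k=\dim W-1$. For each large $i$, apply the claim with $m$ so large that $\ux_i,\dots,\ux_m$ span $W$. This gives
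\[
  \norm{\bxi'}\le\norm{\uw}\,\norm{\bxi'}=\norm{\iota(\uw)}\le2^kL_i^{e_k},
\]
which is impossible as $L_i\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DS}
H.~Davenport and W.~M. Schmidt, Approximation to real numbers by algebraic integers, \emph{Acta Arith.} 15 (1969), 393--416.

\bibitem{GM}
O.~N. German and N.~G. Moshchevitin, On transference principle and Nesterenko's linear independence criterion, arXiv:2103.12113.

\bibitem{Jarnik}
V.~Jarn\'ik, Contribution \`a la th\'eorie des approximations diophantiennes lin\'eaires et homog\`enes, \emph{Czechoslovak Math. J.} 4 (1954), 330--353.

\bibitem{MM}
A.~Marnat and N.~G. Moshchevitin, An optimal bound for the ratio between ordinary and uniform exponents of Diophantine approximation, \emph{Mathematika} 66 (2020), 818--854; arXiv:1802.03081.

\bibitem{Mo}
N.~G. Moshchevitin, Exponents for three-dimensional simultaneous Diophantine approximations, \emph{Czechoslovak Math. J.} 62 (2012), 127--137.

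\bibitem{Nes}
Yu.~V. Nesterenko, On the linear independence of numbers, \emph{Moscow Univ. Math. Bull.} 40 (1985), 69--74.

\bibitem{Nguyen}
N.~A.~V. Nguyen, \emph{On some problems in transcendental number theory and Diophantine approximation}, PhD thesis, University of Ottawa, 2014.

\bibitem{NPR}
N.~A.~V. Nguyen, A.~Po\"els and D.~Roy, A transference principle for simultaneous rational approximation, \emph{J. Th\'eor. Nombres Bordeaux} 32 (2020), 387--402. Statements are cited from the preprint arXiv:1908.11777.

\bibitem{RC}
M.~Rivard-Cooke, \emph{Parametric geometry of numbers and exponents of Diophantine approximation}, PhD thesis, University of Ottawa, 2019.

\bibitem{Schl}
J.~Schleischitz, Applications of Siegel's Lemma to a system of linear forms and its minimal points, arXiv:1904.06121.

\bibitem{Schmidt}
W.~M. Schmidt, \emph{Diophantine approximation}, Lecture Notes in Math. 785, Springer, 1980.

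\bibitem{SS}
W.~M. Schmidt and L.~Summerer, Simultaneous approximation to three numbers, \emph{Mosc. J. Comb. Number Theory} 3 (2013), 84--107.

\end{thebibliography}

\end{document}
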